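\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\kb}{\Bbbk}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\calg}{\mathcal{G}}
\newcommand{\calk}{\mathcal{K}}
\newcommand{\cals}{\mathcal{S}}
\newcommand{\calz}{\mathcal{Z}}
\newcommand{\za}{\alpha}
\newcommand{\zb}{\beta}
\newcommand{\zg}{\gamma}
\newcommand{\zd}{\delta}
\newcommand{\zL}{\Lambda}
\newcommand{\zO}{\Omega}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sHom}{\underline{\operatorname{Hom}}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
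\newcommand{\add}{\operatorname{add}}
\newcommand{\Add}{\operatorname{Add}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\crs}{\operatorname{cr}}
\newcommand{\scmp}{\underline{\textup{CMP}}\,}
\newcommand{\wt}{\textup{w}}
\newcommand{\mon}[1]{\langle #1\rangle}

\begin{document}

\title[A surface model for syzygies]{A surface model for syzygies over 2-Calabi-Yau tilted algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schiffler and Serhiyenko proved that the stable syzygy category of a dimer tree algebra is the category of 2-diagonals of a checkerboard polygon, and they asked what happens when the dual graph of the quiver has cycles. We extend their theorem to the finite-dimensional Jacobian algebras of dimer quivers on arbitrary oriented surfaces with all vertices on the boundary. The polygon becomes a marked surface, which determines the stable syzygy category. The indecomposable syzygies correspond to 2-arcs and to closed curves with a Jordan block, and each has an explicit projective presentation. For quivers without loops, the condition on the vertices is also necessary. Finally, we disprove the conjecture that the indecomposable syzygies over a dimer tree algebra are $\tau$-rigid.
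\end{abstract}

\maketitle

\section{Introduction}

A syzygy is a submodule of a projective module. Over a 2-Calabi-Yau tilted algebra $B$, the syzygies are the Cohen-Macaulay modules. Their stable category $\scmp B$ is 3-Calabi-Yau \cite{KR} and is equivalent to the singularity category of $B$ \cite{Bu}.

Schiffler and Serhiyenko determined this category for dimer tree algebras, whose quivers are obtained by gluing oriented cycles along a tree. By \cite[Theorem 1.1]{SS2}, it is the category of 2-diagonals of a polygon with a checkerboard pattern, and each 2-diagonal $\zg$ corresponds to the cokernel of some morphism $f_\zg$ between projectives. They left open whether the theorem extends to dual graphs with cycles \cite[Remark 3.5]{SS1}, how to construct $f_\zg$ in general \cite[Section 1]{SS2}, and whether the indecomposable syzygies are $\tau$-rigid \cite[Conjecture 8.3]{SS1}. This paper addresses these three problems.

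\subsubsection*{Main results}
A \emph{dimer quiver} $Q$ is a quiver that divides a compact oriented surface with boundary into faces bounded by oriented cycles. Its potential is the signed sum of the faces, and $B$ denotes its Jacobian algebra. We call $Q$ \emph{outer} if all its vertices lie on the boundary, and \emph{Jacobi-finite} if all long paths vanish in $B$. The dimer tree algebras come from the outer dimer quivers whose dual graph is a tree.

The checkerboard construction applies to any dimer quiver, see Section~\ref{sect dimer}. It gives a surface $\cals$ whose marked points are alternately odd and even along the boundary, and a radical line $\rho(i)$ for each vertex $i$. A \emph{2-arc} is a homotopy class of curves from an odd to an even marked point, other than a boundary segment. It may cross itself. A \emph{band} is a primitive homotopy class of oriented non-contractible closed curves, together with an invertible Jordan block. These are the indecomposable objects of a triangulated category $\calc(\cals)$ that depends only on the marked surface, see Section~\ref{sect arcs}.

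Let $R$ move both endpoints of a 2-arc one step clockwise. The two \emph{2-pivots} of a 2-arc are obtained by moving one endpoint two steps clockwise. We write $\crs(\zg,\zd)$ for the number of times that $\zd$ crosses $\zg$ from right to left in minimal position, multiplied by the size of the Jordan block if one of the two is a band.

\begin{thm}\label{thm main}
Let $Q$ be a Jacobi-finite outer dimer quiver with Jacobian algebra $B$ and checkerboard surface $\cals$. There is a triangle equivalence
\[\Psi\colon\calc(\cals)\to\scmp B\]
that sends each 2-arc or band $\zg$ to the cokernel of the explicit morphism $f_\zg$ in Definition~\ref{def f}. Let $M_\zg$ be the non-projective summand of this cokernel, and put $M_\zg=0$ for boundary segments.
\begin{itemize}
\item[(a)] $M_{\rho(i)}\cong\rad P(i)$ in $\scmp B$ for every vertex $i$.
\item[(b)] If $\zg$ is a 2-arc, then $\zO M_\zg\cong M_{R\zg}$. On bands, $\zO$ reverses the curve and $\zO^2M_\zg\cong M_\zg$.
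\item[(c)] If $\zg$ or $\zd$ is a 2-arc, then $\dim\Ext^1_B(M_\zg,M_\zd)=\crs(\zg,\zd)$.
\item[(d)] In the minimal projective presentation $P_1\to P_0$ of $M_\zg$, the module $P(i)$ occurs $\crs(\zg,\rho(i))$ times in $P_0$ and $\crs(\rho(i),\zg)$ times in $P_1$.
\item[(e)] If $\zg$ is a 2-arc with 2-pivots $\zg',\zg''$, then there is an Auslander-Reiten triangle
\[M_\zg\to M_{\zg'}\oplus M_{\zg''}\to M_{R^2\zg}\to\zO^{-1}M_\zg.\]
\end{itemize}
\end{thm}

When the dual graph is a tree, this recovers \cite[Theorem 1.1]{SS2} and adds a formula for a presentation of $M_\zg$. In general, $\cals$ can have any genus and any positive number of boundary components, see Example~\ref{ex all}. The following is an immediate consequence.

\begin{corollary}
An algebra as in Theorem~\ref{thm main} has finitely many indecomposable syzygies if and only if it is a dimer tree algebra. Two such algebras are singular equivalent whenever their checkerboard surfaces have the same genus and the same numbers of marked points on their boundary components.
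\end{corollary}

The condition on the vertices is the exact limit of the model.

\begin{thm}\label{thm sharp}
Let $Q$ be a Jacobi-finite dimer quiver without loops. There is a triangle equivalence $\calc(\cals)\to\scmp B$ under which every $\rad P(i)$ corresponds to an object with underlying curve $\rho(i)$ if and only if $Q$ is outer.
\end{thm}

The equivalence also extends to infinite-dimensional algebras, as long as every boundary component of $\cals$ has a marked point, see Proposition~\ref{prop infinite}. The third problem has a negative answer.

\begin{thm}\label{thm tau}
There is a dimer tree algebra with ten vertices, all of whose chordless cycles have length three, that has an indecomposable syzygy which is not $\tau$-rigid.
\end{thm}

\subsubsection*{About the proof}
The argument in \cite{SS2} removes the chordless cycles one at a time, starting at a leaf of the tree. Here there may be no leaf. We work instead with the algebra $A$ defined by the relations of the interior arrows only. In Section~\ref{sect MF}, we realize the topological Fukaya category of $\cals$ by matrix factorizations of a central element $\ell\in A$. The main step is Section~\ref{sect reduction}. There we show that the kernel of $A/(\ell)\to B$ is a direct sum of modules that correspond to boundary arcs. It follows that $-\otimes B$ is fully faithful modulo the boundary arcs. Theorem~\ref{thm main} is proved in Section~\ref{sect proof}, and the other two theorems in Section~\ref{sect limits}.

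\subsubsection*{Related work}
Special cases of \cite{SS2} were obtained in \cite{CGL,Lu,SS1}, and \cite{SS1} constructs $f_\zg$ when all chordless cycles are triangles. The model was extended to skew group algebras and punctured polygons in \cite{SS3}, and its behavior under deletion of a vertex is studied in \cite{SS4}. These geometric models all have finite type.

Several of our tools come from mirror symmetry. Bocklandt \cite{Bo1,Bo2} related matrix factorizations over dimer algebras of closed surfaces to curves on the twisted surface, and our formula for $f_\zg$ was suggested by the polygon counts of Cho, Hong and Lau \cite{CHL}. Ishii and Ueda \cite{IU} view a dimer algebra as a colimit of path algebras of cycles. We use the Fukaya category of Dyckerhoff and Kapranov \cite{DK}, whose objects are classified in the same way as in \cite{HKK}. The idea of obtaining cluster categories from periodic Fukaya categories by factoring out boundary arcs is due to Christ \cite{Ch}.

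\subsubsection*{Future directions}
We do not describe the syzygies when $Q$ has interior vertices or $\cals$ has an unmarked boundary component. We also leave open which 2-arcs give $\tau$-rigid modules.

\section{Preliminaries}

Let $\kb$ be an algebraically closed field and $D=\Hom_\kb(-,\kb)$. Modules are right modules, paths are composed from left to right, and an arrow $\za$ goes from $s\za$ to $t\za$. We write $\add M$ and $\Add M$ for the summands of finite and of arbitrary direct sums of copies of $M$.

\subsection{Syzygies}
A finite-dimensional Jacobian algebra $B$ is 2-Calabi-Yau tilted \cite{Am}. By \cite{KR}, a finitely generated module $M$ is a syzygy if and only if $\Ext^1_B(M,B)=0$, and $\scmp B$ is 3-Calabi-Yau with inverse shift $\zO$. So the inverse Auslander-Reiten translation of $\scmp B$ is $\zO^2$.

\subsection{The category of a ribbon graph}\label{sect ribbon}
Let $G$ be a finite connected ribbon graph, possibly with legs (unpaired half-edges). We assume that the nodes have valence at least three and are colored positive or negative, with each edge joining the two colors. We regard a node $F$ as an oriented cycle whose arrows are the half-edges at $F$ in counterclockwise order. For $\za\in F$, let $p_\za$ be the path that completes $\za$ to this cycle.

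Let $A_F$ be the path algebra of the cycle $F$, and $A_\za$ that of the 2-cycle with arrows $\za,p_\za$. In each of them, the sum $\ell$ of the cycles at the vertices is central. The quotients $\zL_F$ and $\zL_\za$ by $\ell$ are self-injective Nakayama algebras. Their stable module categories are the homotopy categories of matrix factorizations of $\ell$, so they are 2-periodic. Restriction from $F$ to $\za$ preserves projectives, and the stable category of $\zL_\za$ is the category of pairs of vector spaces, via
\[H_\za=(H^t_\za,H^s_\za),\qquad H^t_\za=\ker p_\za/\im\za,\qquad H^s_\za=\ker\za/\im p_\za .\]
The non-projective indecomposable $\zL_F$-modules are the uniserial modules $U(\za,\za')$ with top at $t\za$ and socle at $s\za'$, for $\za\ne\za'$. We have $U(\za,\za')[1]=U(\za',\za)$. The restriction of $U(\za,\za')$ to $\za$ is the simple at $t\za$, its restriction to $\za'$ is the simple at $s\za'$, and its other restrictions are projective.

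Let $\calf^\infty(G)$ be the triangulated category given by the homotopy limit of these dg categories of matrix factorizations, of arbitrary rank, over the nodes and edges of $G$. An object $X$ is a family of $\zL_F$-modules $X_F$, together with an isomorphism $H_\za X_F\cong H_\za X_{F'}$ for each edge $\za$ joining $F$ and $F'$. The morphism complexes are defined as homotopy kernels, so there are exact sequences
\begin{equation}\label{eq glue}
\Hom^n(X,Y)\to\bigoplus_F\Hom^n(X_F,Y_F)\to\bigoplus_{\text{edges }\za}\Hom^n(H_\za X,H_\za Y)\to\Hom^{n+1}(X,Y),
\end{equation}
which form a long exact sequence for $n\in\mathbb Z/2$. Let $\calf(G)$ be the full subcategory on which all $H_\za$, including those of the legs, are finite-dimensional. It is Hom-finite.

A \emph{walk} is a sequence $\zg=(\za_0,F_1,\za_1,\dots,F_r,\za_r)$, where $\za_{k-1}\ne\za_k$ lie in $F_k$ and $F_k\neq F_{k+1}$. It is a \emph{string} if $\za_0$ and $\za_r$ are legs. For a closed walk, the indices are taken modulo $r$. An index $k$ is \emph{inner} if $\za_k$ is an edge. It is a \emph{top} index if $F_{k+1}$ is positive or $F_k$ is negative, and a \emph{socle} index otherwise. The two types alternate. If $\{k-1,k\}=\{i,j\}$ with $i$ top, we put $U_k=U(\za_i,\za_j)$, and we let $w_k$ be the path in $F_k$ strictly between $\za_i$ and $\za_j$. It runs from $t\za_i$ to $s\za_j$.

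A string $\zg$ defines an object $X_\zg$ by $X_F=\bigoplus_{F_k=F}U_k$, where $H_{\za_k}U_k$ is glued to $H_{\za_k}U_{k+1}$. For a primitive closed walk with an invertible Jordan block $\theta$ of size $n$, again called a band, we tensor with $\kb^n$ and twist the gluing by $\theta$ at one fixed socle index. The shift reverses walks.

\begin{prop}\label{prop classification}
The strings and bands give the indecomposable objects of $\calf(G)$, without repetition, and every object is a finite direct sum of them.
\end{prop}
\begin{proof}
By \eqref{eq glue}, compatible families of stable isomorphisms lift to isomorphisms, so we must classify the gluing data. Decompose each $X_F$ into modules $U(\za,\za')$. The gluing then consists of two invertible matrices for each edge, whose rows and columns are divided into stripes according to these summands. Apart from isomorphisms, only two kinds of maps between the summands act nontrivially on some $H$. The surjections $U(\za,\za')\to U(\za,\za'')$ act only on $H^t_\za$, and the injections $U(\za',\za)\to U(\za'',\za)$ act only on $H^s_\za$. Thus the stripes on each side of each matrix are totally ordered, and each stripe is coupled with at most one other stripe.

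This matrix problem is a bunch of chains. Its indecomposable representations are classified by the words that alternate between matrix entries and couplings, and by the primitive cyclic such words with an invertible Jordan block \cite{Bon,CB}. The words are our walks, and invertibility forces a non-cyclic word to end in legs.
\end{proof}

\subsection{Boundary strings}
Thicken $G$ to an oriented surface so that the legs end on the boundary. \emph{Clockwise} means along the boundary with the surface on the right. For a leg $e$, let $e+1$ be the next leg clockwise, and let $E_e$ be the object of the string that follows the boundary from $e$ to $e+1$. We write $(H^{\rm out}_e,H^{\rm in}_e)$ for $(H^t_e,H^s_e)$ if the node of $e$ is positive, and for $(H^s_e,H^t_e)$ otherwise. These two spaces count the strings that start and that end at $e$.

\begin{lemma}\label{lem boundary}
For $X\in\calf^\infty(G)$, there are natural isomorphisms
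\[\Hom(E_e,X)\cong H^{\rm out}_eX\qquad\text{and}\qquad\Hom(X,E_e)\cong DH^{\rm in}_{e+1}X.\]
\end{lemma}
\begin{proof}
In the walk of $E_e$, the arrow $\za_k$ is the predecessor of $\za_{k-1}$ in $F_k$. So, up to shift, $U_k$ is the simple module $S$ at $t\za_k=s\za_{k-1}$. For any $\zL_{F_k}$-module $N$, we have $\sHom(S,N)=H^s_{\za_{k-1}}N$ and $\sHom(N,S)=DH^t_{\za_k}N$. Hence the middle map of \eqref{eq glue} for $\Hom^*(E_e,X)$ has the form
$\bigoplus_{k=0}^{r-1}H_{\za_k}X\to\bigoplus_{k=1}^{r-1}H_{\za_k}X$.
Its $k$-th component is $\pm x_k$ plus a function of $x_{k-1}$. So it is onto, with kernel $H_{\za_0}X$. The second isomorphism is dual.
\end{proof}

If $G$ is a tree, let $X_{ab}$ be the string from the leg $a$ to the leg $b$, and put $X_{aa}=0$. We write $[a,b)=\{a,a+1,\dots,b-1\}$.

\begin{lemma}\label{lem tree}
Let $G$ be a tree, $a\ne b$ and $c\neq d$.
\begin{itemize}
\item[(a)] The maps $E_a\to X_{ab}$ and $E_a\oplus E_b[1]\to X_{ab}$ given by Lemma~\ref{lem boundary} have cones $X_{a+1,b}$ and $X_{a+1,b+1}$.
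\item[(b)] $\Hom(X_{ab},X_{cd})$ is one-dimensional if $c\in[a,b)$ and $d\in[b,a)$, and zero otherwise.
\end{itemize}
\end{lemma}
\begin{proof}
(a) The first map is an isomorphism if $b=a+1$. In the other cases, the long exact sequences for the $H_e$ show that the cone has exactly one start and one end, at the stated legs. Every object is a sum of strings, so this determines the cone.

(b) By (a), $X_{ab}$ is an iterated extension of the $E_m$ with $m\in[a,b)$. Since $X_{ab}=X_{ba}[1]$, it is also an iterated extension of the $E_m[1]$ with $m\in[b,a)$. If one of these intervals contains neither $c$ nor $d$, then $\Hom^*(X_{ab},X_{cd})=0$ by Lemma~\ref{lem boundary}. Otherwise $[a,b)$ contains exactly one $m\in\{c,d\}$. Then $\Hom^*(X_{ab},X_{cd})\cong\Hom^*(E_m,X_{cd})$ is one-dimensional, and it has degree zero exactly when $m=c$.
\end{proof}

To apply this to general $G$, let $T$ be a finite subtree of the universal cover of $G$, and regard the edges leaving $T$ as additional legs. Pullback is a triangle functor $\pi^*\colon\calf(G)\to\calf(T)$. It takes $X_\zg$ to the sum of the strings cut out by the lifts of $\zg$, each repeated $n$ times for a band of size $n$. On the objects of $\calf(T)$ with $H=0$ at the additional legs, summing over the lifts of each node defines a triangle functor $\pi_*$ to $\calf(G)$. Comparing the terms of \eqref{eq glue} gives
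\begin{equation}\label{eq cover}
\Hom^*(\pi_*Y,X)=\Hom^*(Y,\pi^*X),\qquad\Hom^*(X,\pi_*Y)=\Hom^*(\pi^*X,Y).
\end{equation}
Applying $\pi_*$ shows that Lemma~\ref{lem tree}(a) holds for the strings of any $G$: the cone moves the chosen ends to the next leg.

\subsection{The category of 2-arcs}\label{sect arcs}
Let $\cals$ be the thickening of $G$, with one marked point between any two consecutive legs. Suppose that the marked points are alternately odd and even. We identify each marked point with the next leg clockwise. Let $\calk\subset\calf(G)$ be the additive hull of the boundary segments oriented from odd to even, that is, of the $E_e$ with $e$ odd and the $E_e[1]$ with $e$ even.

By Lemma~\ref{lem boundary}, each of the conditions $\Hom^1(\calk,X)=0$ and $\Hom^1(X,\calk)=0$ says that all strings in $X$ run from odd to even points. Let $\calz\supset\calk$ be the subcategory of these objects, and let
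\[\calc(\cals)=\calz/(\calk)\]
be its quotient by the morphisms that factor through $\calk$. By \cite[Theorem 4.2]{IY}, this category is triangulated. Its triangles come from the triangles of $\calf(G)$ with terms in $\calz$, its groups $\Ext^1$ are the groups $\Hom^1$ of $\calf(G)$, and its inverse shift $\zO$ is the cocone of a right $\calk$-approximation. By Proposition~\ref{prop classification}, its indecomposable objects are the 2-arcs and the bands.

After shifting the modules at the negative nodes, $\calf(G)$ is the 2-periodic topological Fukaya category of the marked surface, as defined in \cite{DK}. By the main theorem of that paper, contracting an edge of a spanning graph induces an equivalence, so the category is independent of $G$. These equivalences commute with evaluation at the legs and therefore preserve $\calk$. Thus $\calc(\cals)$ depends only on the marked surface. The choice of parities does not matter, since a boundary component can be rotated.

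In the next statement, we count crossings as pairs of lifts to the universal cover whose ends alternate, up to deck transformations.

\begin{prop}\label{prop arcs}
The following hold in $\calc(\cals)$.
\begin{itemize}
\item[(a)] $\zO X_\zg=X_{R\zg}$ for a 2-arc, and $\zO X_\zg=X_\zg[1]$ for a band.
\item[(b)] If $\zg$ or $\zd$ is a 2-arc, then $\dim\Ext^1(X_\zg,X_\zd)=\crs(\zg,\zd)$.
\item[(c)] For a 2-arc $\zg$, there is a non-split triangle $X_\zg\to X_{\zg'}\oplus X_{\zg''}\to X_{R^2\zg}$ whose class is annihilated by the radical of $\End X_\zg$.
\end{itemize}
\end{prop}
\begin{proof}
(a) By Lemma~\ref{lem boundary}, the second map in Lemma~\ref{lem tree}(a) gives a right $\calk$-approximation of a 2-arc, and the approximation of a band is zero.

(b) Choose $T$ to contain a lift of the 2-arc and use \eqref{eq cover}. By Lemma~\ref{lem tree}(b), lifts $X_{ab}$ of $\zg$ and $X_{cd}$ of $\zd$ contribute exactly when $d\in[a,b)$ and $c\in[b,a)$. Parity excludes $d=a$ and $c=b$. What remains is a crossing from right to left.

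(c) Choose $T$ to contain a lift $X_{ab}$ of $\zg$ and the boundary walks from $a$ to $a+2$ and from $b$ to $b+2$. Since $\zg$ is not a boundary segment, Lemma~\ref{lem tree}(b) gives $0\ne\eta\in\Hom^1(X_{a+2,b+2},X_{ab})$. The middle term of $\eta$ has starts $a,a+2$ and ends $b,b+2$. It is not the sum of the outer terms, because $\eta\neq0$ and $\calf(T)$ is Hom-finite. So it is $X_{a,b+2}\oplus X_{a+2,b}$, and $\pi_*\eta\ne0$ gives the triangle.

Now $\End X_\zg$ is the sum of the spaces $\Hom(X_{ab},X_{cd})$ over the summands $X_{cd}$ of $\pi^*X_\zg$. Suppose that one of them does not annihilate $\eta$. Then $\Hom(X_{ab},X_{cd})$ and $\Hom^1(X_{a+2,b+2},X_{cd})$ are both nonzero. Hence $c\in[a,b)\cap[b+2,a+2)=\{a,a+1\}$, and similarly $d\in\{b,b+1\}$. By parity, $(c,d)=(a,b)$. So the annihilator has codimension one in the local algebra $\End X_\zg$.
\end{proof}

\section{Dimer quivers and checkerboard surfaces}\label{sect dimer}

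\begin{definition}
A \emph{dimer quiver} $Q$ is the 1-skeleton of a finite cell decomposition of a compact connected oriented surface with non-empty boundary, in which every face is attached along an oriented cycle of length at least three. A face is \emph{positive} if this cycle agrees with the orientation, and \emph{negative} otherwise. The potential $W$ is the sum of the positive faces minus the sum of the negative faces, and $B=\kb Q/(\partial_\za W\mid\za\in Q_1)$.
\end{definition}

Loops, 2-cycles and parallel arrows are allowed. An interior arrow $\za$ lies in one face of each sign, and $\partial_\za W$ identifies the two paths $p_\za$. A boundary arrow $\zb$ gives the relation $p_\zb=0$. If $Q$ is Jacobi-finite, then $B$ is finite-dimensional and equal to its completion.

\subsection{The checkerboard surface}
The \emph{dual graph} $G$ has a node for each face, an edge for each interior arrow and a leg for each boundary arrow. We make it a ribbon graph by placing the arrows of every face, whatever its sign, counterclockwise around the node. This is the twisted dual graph of \cite{SS1}. Let $\cals$ be its thickening.

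A \emph{cycle path} is a maximal path in which the pairs of successive arrows are successive in a face, these faces being alternately positive and negative. The cycle paths bound the components of $\cals\setminus G$. A cycle path is either closed, or it runs from a boundary arrow $\zb$ to the boundary arrow $\zb'$ with $\zb'+1=\zb$. In the second case, the \emph{weight} $\wt(\zb)$ is 1 if the number of arrows in the path is odd, and 2 if it is even.

We put $\wt(\zb)$ marked points on the boundary between the legs $\zb'$ and $\zb$. The one nearest to $\zb$ is odd if the face of $\zb$ is positive, and even otherwise. A second point has the other parity. The faces of $\zb$ and $\zb'$ have different signs exactly when $\wt(\zb)=1$, so the parities alternate.

The fan of arrows at a vertex $i$ is a walk in $G$, and it defines the \emph{radical line} $\rho(i)$. If $i$ is an interior vertex, this is a closed curve. Otherwise the walk is a string, and we extend it from each of its legs $\zb$ to a neighboring marked point: counterclockwise if $\zb$ leaves $i$ there, and clockwise if $\zb$ enters $i$. Pushed into the corners of $G$, the radical lines form the medial graph of $G$, which is the checkerboard pattern. If $Q$ is outer and $G$ is a tree, we obtain the checkerboard polygon of \cite{SS1,SS2}.

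\subsection{The morphism $f_\zg$}
A 2-arc determines a string of $G$ by sliding both endpoints clockwise to the first leg. We use the notation of Section~\ref{sect ribbon} for its walk.

\begin{definition}\label{def f}
Let $\zg=(\za_0,F_1,\dots,F_r,\za_r)$ be a string or a closed walk. To an inner index $k$ attach the module $P(t\za_k)\oplus P(s\za_k)$ with generators $a_k,b_k$. To any other index attach $P(t\za_k)$ with generator $a_k$, and put $b_k=0$. Let $P_0(\zg)$ and $P_1(\zg)$ be the sums over the top indices and over the socle indices. For a top index $i$, put
\[z_i=a_i,\qquad z_{i+1}=a_i+b_i\za_i .\]
Define $f_\zg\colon P_1(\zg)\to P_0(\zg)$ on the generators by
\[f_\zg(a_j)=z_jw_j\za_j,\qquad f_\zg(b_j)=z_jw_j-z_{j+1}w_{j+1}\quad(j\text{ inner}),\]
except that $f_\zg(a_0)=z_1w_1\za_0$ if a string starts with a socle index. For a band, tensor with $\kb^n$ and multiply $z_{j+1}w_{j+1}$ by $\theta$ at the chosen socle index $j$.
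\end{definition}

This presentation need not be minimal. Theorem~\ref{thm main}(d) says what remains after cancelling.

\begin{example}\label{ex annulus}
Let $Q$ have arrows $\za\colon1\to2$, $\zb_\pm\colon2\to3$, $\za'\colon3\to4$, $\zb'_\pm\colon4\to1$ and two faces $\za\zb_\pm\za'\zb'_\pm$. All weights are 1, and $\cals$ is an annulus with two marked points on each boundary component. One orientation of the closed curve, with $\theta\in\kb^*$, gives the module with generators $a$ at 4 and $b$ at 3 and relations
\[(a+b\za')\zb'_+=\theta\,a\zb'_-,\qquad a\zb'_+\za=0.\]
It has dimension vector $(3,0,1,2)$, and it embeds in $P(2)$ by $a\mapsto\zb_-\za'$ and $b\mapsto\theta\zb_+-\zb_-$.
\end{example}

\section{Matrix factorizations over the dimer algebra}\label{sect MF}

In Sections~\ref{sect MF} to \ref{sect proof}, $Q$ is an outer dimer quiver. Let $A$ be the quotient of $\kb Q$ by the relations of the interior arrows.

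\subsection{Paths in the universal cover}
Glue copies of the faces along the universal cover of $G$. The faces at each vertex of $Q$ form a fan that does not close up, so the result $\widetilde Q$ is the universal cover of $Q$. It is built from one face by repeatedly attaching a face along a single arrow. Let $\widetilde A$ be the corresponding cover of $A$.

Face by face, we choose positive real degrees for the arrows of $\widetilde Q$ so that every face has degree 1. Let $d(x,y)$ be the least degree of a path from $x$ to $y$. A \emph{cell} $C$ is a face or an arrow $\za$, the latter regarded as the 2-cycle $\za p_\za$. We write $e_C$ for the sum of the idempotents of its vertices. Part (a) below is a familiar property of dimer algebras on a disc, compare \cite{BKM}.

\begin{lemma}\label{lem gate}
\begin{itemize}
\item[(a)] The degrees of two parallel paths in $\widetilde Q$ differ by an integer, and the paths are equal in $\widetilde A$ if and only if their degrees agree.
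\item[(b)] For a vertex $x$ and a cell $C$, there is a unique vertex $g$ of $C$ such that $d(x,c)=d(x,g)+d(g,c)$ for all vertices $c$ of $C$. Moreover $e_x\widetilde Ae_C\cong e_gA_C$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) The difference of two parallel paths is an integral combination of faces, and the relations are homogeneous. It remains to show that parallel paths of the same degree are equal. This is clear for one face. Suppose that a face $\za p$ is attached along $\za$ to a quiver $Q'$ for which it holds. In a path from $x$ to $y$, replace each occurrence of $p$ by the equal path in $Q'$. Either the result avoids $Q'$, or it is $p'qp''$, where $q$ lies in $Q'$ and $p',p''$ are pieces of $p$ determined by $x,y$. Paths of the second kind are covered by induction. There is at most one path of the first kind, and its degree is smaller than that of all the others.

(b) The numbers $d(x,s\zd)+\deg\zd-d(x,t\zd)$, for the arrows $\zd$ of $C$, are non-negative integers with sum 1. Let $g$ be the head of the arrow for which this number is 1. Then shortest paths from $x$ to the vertices of $C$ are obtained by going to $g$ and following $C$. The last claim follows from (a).
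\end{proof}

We call $g$ the \emph{entrance} of $x$ into $C$. Dually, there is an \emph{exit} from $C$ towards $y$. By (a), the cycles of degree 1 define a central non-zero-divisor $\ell\in A$. The space $e_x\widetilde Ae_y$ is free over $\kb[\ell]$ on the class $\mon{x,y}$ of a shortest path. By (b) and its dual, restriction from $A$ to $A_C$ preserves projectives and induction is exact. Moreover, multiplication gives an isomorphism
\begin{equation}\label{eq through}
e_x\widetilde Ae_C\otimes_{A_C}e_C\widetilde Ae_y\ \cong\ \text{the span of the paths from $x$ to $y$ that meet $C$.}
\end{equation}

\begin{lemma}\label{lem closed}
If $Q$ is Jacobi-finite, it has no closed cycle path. So every boundary component of $\cals$ has marked points.
\end{lemma}
\begin{proof}
A closed cycle path lifts to a sequence $(\zd_k)_{k\in\mathbb Z}$ with faces $F_k=\zd_{k-1}\zd_ku_k$. Consider the path $u_{2n}\cdots u_4u_2$. Since the dual graph of $\widetilde Q$ is a tree, two successive arrows of this path share a face only if they lie in the same $u_k$, and then that face is $F_k$. So the path contains no $p_\za$, and it is nonzero in $B$ for all $n$.
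\end{proof}

The next sequence is a Mayer-Vietoris presentation of the kind studied in \cite{Di}.

\begin{prop}\label{prop MV}
For every $A$-module $N$, there is a natural exact sequence
\[0\to\bigoplus_{\za\ \mathrm{interior}}N|_\za\otimes_{A_\za}A\to\bigoplus_FN|_F\otimes_{A_F}A\to N\to0 .\]
In particular, $A$ has global dimension at most 2.
\end{prop}
\begin{proof}
The first map is the difference of the natural maps to the two faces of $\za$. All terms are exact in $N$ and commute with sums, so we may take $N=e_iA$. Fix a lift $x$ of $i$. The sequence decomposes according to the endpoint $y\in\widetilde Q$ and the degree $n$ of a path from $x$. By \eqref{eq through}, each piece is the augmented chain complex of a subgraph of the dual tree, namely that of the cells which meet some path of degree $n$ from $x$ to $y$. The cells at one vertex form a connected subgraph, and these subgraphs overlap for adjacent vertices. So the whole subgraph is connected. It is therefore a tree, and the piece is exact. The last claim holds because the $A_C$ are hereditary.
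\end{proof}

\subsection{Gluing matrix factorizations}
Let $\zL=A/(\ell)$, and let $\calg$ be the category of $\zL$-modules of projective dimension at most 1 over $A$. These are the cokernels of the matrix factorizations of $\ell$ by projective $A$-modules of any rank. As in \cite{Ei}, $\calg$ is a Frobenius category whose projectives are the projective $\zL$-modules, and its stable category $\underline\calg$ is the homotopy category of matrix factorizations.

By Proposition~\ref{prop MV}, $\calg$ consists exactly of the submodules of projective $\zL$-modules. The usual pushout construction \cite{Bu} therefore gives, for every $\zL$-module $N$, an exact sequence
\begin{equation}\label{eq approx}
0\to P\to N^\sharp\to N\to0\qquad\text{with $P$ projective and $N^\sharp\in\calg$.}
\end{equation}
We have $\sHom(X,N^\sharp)=\sHom(X,N)$ for $X\in\calg$, and $N\mapsto N^\sharp$ takes short exact sequences to triangles. The restrictions of $N$ and $N^\sharp$ to any cell are stably isomorphic.

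Let $\calg_0\subset\calg$ be the Frobenius subcategory of finitely presented modules on which all $H_\za$ are finite-dimensional. Let $Y_\zg$ be the cokernel of the morphism in Definition~\ref{def f}, read over $\zL$ instead of $B$.

\begin{thm}\label{thm MF}
Restriction to the faces is a fully faithful triangle functor $\underline\calg\to\calf^\infty(G)$. For every string or band $\zg$, the module $Y_\zg$ lies in $\calg_0$ and restricts to $X_\zg$. Hence $\underline\calg_0\simeq\calf(G)$.
\end{thm}
\begin{proof}
For projective $N$, the sequence in Proposition~\ref{prop MV} splits. So two matrix factorizations $X,Y$ give an exact sequence of complexes
\begin{equation}\label{eq complexes}
0\to\Hom_A(X,Y)\to\bigoplus_F\Hom_{A_F}(X,Y)\to\bigoplus_\za\Hom_{A_\za}(X,Y)\to0.
\end{equation}
This proves that restriction is fully faithful.

Let $X=X_\zg$. We omit the factor $\kb^n$ and the twist $\theta$ from the notation. For an inner index $k$, let $S_k$ be the simple $\zL_{\za_k}$-module $U_k|_{\za_k}=U_{k+1}|_{\za_k}$. Denote induction to $\zL$ by a hat, and note that induced modules lie in $\calg$. Let
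\[u\colon\bigoplus\widehat S_k\to\bigoplus\widehat U_k\]
be the difference of the natural maps, and put $N=\coker u$.

We claim that $u$ is injective, and that $X_F\to N|_F$ is injective with projective cokernel for each face $F$. Fix a lift of $F$ to $\widetilde Q$. Restricted to $F$, the target of $u$ is the sum of the modules $X_C\otimes e_C\widetilde Ae_F$ over the faces $C$ of $\widetilde Q$. The source is a similar sum over the interior arrows. Pair each face $C\ne F$ with its arrow $\za$ in the direction of $F$. Every path from $C$ to $F$ meets $\za$, so \eqref{eq through} gives
\[X_C\otimes e_C\widetilde Ae_F=X_C|_\za\otimes e_\za\widetilde Ae_F .\]
Now $X_C|_\za$ is the sum of the relevant $S_k$ and a projective module. So the component of $u$ from $\za$ to $C$ is split injective with projective cokernel. The only other component leaving $\za$ goes to a face nearer to $F$. Filtering by the distance from $F$ proves the claim. Thus $N$ restricts to $X_\zg$.

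For an inner top index $i$, we have $\widehat S_i\cong\za_i\zL\subset e_{s\za_i}\zL$. Let $v\colon\bigoplus\widehat S_k\to\bigoplus_ie_{s\za_i}\zL$ be given by these inclusions. With suitable signs, the cokernel of $(u,v)$ has generators $z_k,b_i$ and relations
\[z_kw_k\za_j=0\ \ (j\in\{k-1,k\}),\qquad z_jw_j=z_{j+1}w_{j+1},\qquad z_{i+1}=z_i+b_i\za_i,\]
where $i$ denotes top indices and $j$ socle indices, inner in the last two relations. This module is $Y_\zg$. Since $u$ is injective, $Y_\zg\to N$ has the projective kernel $\bigoplus e_{s\za_i}\zL$. So $Y_\zg$ also restricts to $X_\zg$.

Finally, every map from $\bigoplus\widehat S_k$ to a projective module extends along $(u,v)$. Indeed, for a socle index $j$, the map $\widehat S_j\to\widehat U_j$ is induced from the inclusion of the socle of $U_j$, so it is an inflation in $\calg$. We extend along these maps first. Then we correct the values on the $\widehat S_i$ by means of the inflations $\widehat S_i\to e_{s\za_i}\zL$. Hence $\Ext^1_\zL(Y_\zg,P)=0$ for all projective $P$. So \eqref{eq approx} splits for $Y_\zg$, and $Y_\zg\in\calg_0$.
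\end{proof}

For a boundary arrow $\zb$, put $K_\zb=e_{t\zb}\zL/p_\zb\zL$, and let $K=\bigoplus_\zb K_\zb$. The module $K_\zb$ comes from the matrix factorization $(p_\zb,\zb)$, so $\sHom(K_\zb,-)=H^t_\zb$. By Lemma~\ref{lem boundary}, it is the boundary string between $\zb$ and $\zb+1$ that has a top index at $\zb$. Types alternate along this string, so its index at $\zb+1$ is top if and only if $\wt(\zb+1)=1$. In particular,
\begin{equation}\label{eq weight}
H^s_\zb K=0\qquad\text{whenever }\wt(\zb)=1.
\end{equation}

\section{From the dimer algebra to the Jacobian algebra}\label{sect reduction}

Every vertex lies on a boundary arrow, so $\ell=0$ in $B$. Thus $B=\zL/I$, where $I$ is generated by the paths $p_\zb$ of the boundary arrows. Let $\Phi=-\otimes_\zL B$. Note that $\Phi K_\zb=P(t\zb)$.

\subsection{The ideal of boundary relations}

\begin{prop}\label{prop ideal}
\begin{itemize}
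\item[(a)] $I=\bigoplus_j\zL p_{\zb_j}v_j$ for some boundary arrows $\zb_j$ and paths $v_j$, such that multiplication by $v_j$ is injective on $\zL p_{\zb_j}$.
\item[(b)] If $X\in\calg$, then $XI\in\Add\bigoplus_\zb p_\zb\zL$, and the inclusion $XI\to X$ factors through a projective module.
\end{itemize}
\end{prop}
\begin{proof}
The cover $\widetilde\zL$ has the basis $\mon{x,y}$. We call these elements, and their images in $\zL$, \emph{monomials}. Let $\zb$ be a boundary arrow of $\widetilde Q$ in the face $F$. Its successor $\zb^+$ and its predecessor $\zb^-$ in $F$ are distinct. We say that $x$ \emph{precedes} $\zb$ if $\mon{x,t\zb}p_\zb\ne0$, or equivalently, if $t\zb$ is the entrance of $x$ into $F$. Dually, $y$ \emph{follows} $\zb$ if $p_\zb\mon{s\zb,y}\ne0$. Let $Z(x,y)$ be the set of all $\zb$ such that $x$ precedes $\zb$ and $y$ follows $\zb$.

\emph{Step 1. If $\zb\in Z(x,y)$, then $\mon{x,y}=\mon{x,t\zb}\,p_\zb\,\mon{s\zb,y}$.}
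For $\zd\in F$, let $Q_\zd$ be the part of $\widetilde Q$ that is attached to $F$ along $\zd$, including $\zd$ itself. The entrance into $F$ of a vertex of $Q_\zd$ is an endpoint of $\zd$. Hence $x\in Q_{\zb^+}$, and dually $y\in Q_{\zb^-}$. As $\zb^+\ne\zb^-$, every path from $x$ to $y$ meets $F$. So some shortest path passes through the entrance $t\zb$ and then through the exit $s\zb$. This proves the claim. It also shows that $Z(x,y)$ is finite, since only finitely many faces meet a given path.

\emph{Step 2. The set $Z(x,y)$ is totally ordered.}
Write $\zb\preceq\zb'$ if $t\zb$ precedes $\zb'$ and $s\zb'$ follows $\zb$. This means that $\mon{t\zb,s\zb'}\in p_\zb\widetilde\zL\cap\widetilde\zL p_{\zb'}$. The relation is transitive by Step 1. If $\zb\preceq\zb'\preceq\zb$, then $p_\zb$ is a multiple of $p_{\zb'}$. But $p_\zb$ contains no other $p_\za$ as a subpath, because two faces share at most one arrow. So it is the only path in its class, and $\zb'=\zb$.

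Let $\zb\ne\zb'$ lie in $Z(x,y)$. Their faces $F,F'$ are distinct, since entrances are unique. Let $\zd\in F$ and $\zd'\in F'$ be the arrows in the direction of the other face. If $\zd'\ne\zb'^+$, then $x\in Q_{\zb'^+}\subset Q_\zd$. So $t\zb$ is an endpoint of the interior arrow $\zd$, which means that $\zd=\zb^+$. Dually, $\zd'\ne\zb'^-$ implies $\zd=\zb^-$. Hence, after possibly exchanging $\zb$ and $\zb'$, we have $\zd=\zb^-$ and $\zd'=\zb'^+$. Then every path from $x$ to $F'$ meets $F$, so $x$ and $t\zb$ have the same entrance into $F'$. Thus $t\zb$ precedes $\zb'$. Dually, $s\zb'$ follows $\zb$. So $\zb\preceq\zb'$.

\emph{Step 3. A hereditary algebra.}
We return to $Q$. For a $\zL$-module $N$ and elements $u=u'p_\zb\in Np_\zb$ and $v=p_\zb v'\in p_\zb\zL$, put $u*v=u'p_\zb v'$. This equals both $uv'$ and $u'v$, so it is well defined. Consider the external direct sums
\[\Pi=\bigoplus_{\zb,\zb'}(p_\zb\zL\cap\zL p_{\zb'}),\qquad U(N)=\bigoplus_\zb Np_\zb,\qquad V=\bigoplus_\zb p_\zb\zL .\]
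Under $*$, the space $\Pi$ is an algebra with idempotents $p_\zb$, the space $U(N)$ is a right $\Pi$-module, and $V$ is a $\Pi$-$\zL$-bimodule.

By Step 1, the product of composable monomials is a monomial. The factorizations
\[\mon{x,y}=u*h_1*\cdots*h_n*v\]
into monomials $u\in U(\zL)$, $v\in V$ and non-idempotent monomials $h_k\in\Pi$ correspond to the chains $\zb_0\prec\dots\prec\zb_n$ in $Z(x,y)$. By Step 2, every monomial in $I$ has exactly one factorization that cannot be refined. The same holds for the monomials of $\Pi$, $U(\zL)$ and $V$. Therefore $\Pi$ is the path algebra of a quiver, and so it is hereditary. Likewise, $U(\zL)$ and $V$ are projective $\Pi$-modules on their irreducible monomials, and $U(\zL)\otimes_\Pi V\to I$ is bijective. Taking the $p_{\zb_j}v_j$ to be the irreducible monomials of $V$, we obtain (a).

For (b), embed $X$ in a projective module $P$. Since $V$ is flat, $U(X)\otimes_\Pi V$ embeds in $U(P)\otimes_\Pi V=PI$, with image $XI$. Since $\Pi$ is hereditary, $U(X)\subset U(P)$ is projective. So generators $x_jp_{\zb_j}$ of $U(X)$ give a split epimorphism $\bigoplus p_{\zb_j}\zL\to XI$. It is the restriction of the map $\bigoplus e_{t\zb_j}\zL\to X$ given by the $x_j$.
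\end{proof}

\subsection{The functor $\Phi$}

\begin{lemma}\label{lem exact}
Let $0\to N'\to N\to N''\to0$ be an exact sequence of $\zL$-modules such that $H^t_\zb N\to H^t_\zb N''$ is onto for all boundary arrows $\zb$. If $N''$ lies in $\calg$ or is a $B$-module, then the sequence remains exact under $\Phi$.
\end{lemma}
\begin{proof}
We must show that $N'\cap NI=N'I$. Let $n=\sum n_jp_{\zb_j}v_j\in N'$, with the notation of Proposition~\ref{prop ideal}(a). The image of each $n_jp_{\zb_j}$ in $N''$ is zero. This is clear for a $B$-module, and it follows from Proposition~\ref{prop ideal}(a) for a submodule of a projective module. By hypothesis, the kernel of $p_\zb$ on $N$ maps onto its kernel on $N''$. So we can replace each $n_j$ by an element of $N'$ without changing $n$.
\end{proof}

\begin{thm}\label{thm reduction}
\begin{itemize}
\item[(a)] For $X\in\calg$, the natural map $X\to(\Phi X)^\sharp$ is split injective in $\underline\calg$, with complement in $\Add K$.
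\item[(b)] $\Phi$ induces a fully faithful functor from $\underline\calg_0/(K)$ to the category of $B$-modules modulo projectives.
\item[(c)] Let $M$ be a submodule of a projective $B$-module, with $\Ext^1_B(M,P)=0$ for all projective $P$. Then $\Phi M^\sharp$ is the sum of $M$ and a projective module, and $H^s_\zb M=0$ whenever $\wt(\zb)=1$.
\end{itemize}
\end{thm}
\begin{proof}
(a) Consider the triangle $XI\to X\to(\Phi X)^\sharp\to XI[1]$. By Proposition~\ref{prop ideal}(b), its first map is zero. Since $p_\zb\zL[1]=K_\zb$, its last term lies in $\Add K$.

(b) Let $X,Y\in\calg_0$. We have $\Hom_B(\Phi X,\Phi Y)=\Hom_\zL(X,\Phi Y)$. If a map $X\to\Phi Y$ factors through $\Add(\zL\oplus K)$, then it factors through a projective $B$-module, because $\Phi K$ is projective. Conversely, if it factors through a projective $B$-module $P$, then it factors through $P^\sharp$, which lies in $\Add(\zL\oplus K)$ by (a). As $X$ is finitely generated, we may replace $\Add$ by $\add$. Using (a) again, we get
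\[\sHom_B(\Phi X,\Phi Y)=\sHom_\zL(X,(\Phi Y)^\sharp)/(K)=\sHom_\zL(X,Y)/(K).\]

(c) Lemma~\ref{lem exact} applies to the sequence \eqref{eq approx} for $M$, and the resulting sequence $0\to\Phi P\to\Phi M^\sharp\to M\to0$ splits. On $B$-modules we have $H^s_\zb=\ker\zb$. If $\wt(\zb)=1$, this vanishes on $B$ by (a) and \eqref{eq weight}, and hence on $M$.
\end{proof}

\section{Proof of Theorem~\ref{thm main}}\label{sect proof}

\emph{Step 1. One leg for each boundary segment.}
For each boundary arrow $\zb$ of weight 2, attach a new leg $d$ to $G$ at a corner of the cycle path of $\zb$, ending between the two marked points. Thus $d+1=\zb$. The resulting graph $G^+$ has one marked point between any two consecutive legs, and we use it to define $\calk\subset\calz\subset\calf(G^+)$ and $\calc(\cals)$.

The graph $G^+$ is dual to an outer dimer quiver $Q^+$, from which $Q$ is obtained by contracting the new arrows $d$. We mark the data of $Q^+$ with a plus sign. By our choice of parities, $\calk$ is generated by the $K^+_\zb$ for the old legs $\zb$ and by one boundary string $D_d$ for each new leg $d$. Let $\widehat\calz$ be the preimage of $\calz$ in $\calg^+_0$. It is closed under extensions. It is a Frobenius category whose projectives are the modules with stable class in $\calk$, and its stable category is $\calc(\cals)$.

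\emph{Step 2. Contracting the new arrows.}
Sending each $d$ to an identity gives an induction functor $L\colon\calg^+\to\calg$. It is exact, since it is defined on matrix factorizations, and $LK^+_\zb=K_\zb$. In the other direction, letting each $d$ act as an identity defines fully faithful dg functors at the nodes, which commute with restriction to the edges. By \eqref{eq glue}, they give a fully faithful functor $\iota\colon\calf^\infty(G)\to\calf^\infty(G^+)$. It takes each walk to the same walk, and $H_d\iota=0$. The sequence \eqref{eq complexes} for $Q^+$ only requires the terms of $X$ to be projective. So it shows that $\Hom^*(LX,Y)=\Hom^*(X,\iota Y)$.

For $X\in\calz$, form the triangle
\[D_X=\bigoplus_d\Hom(D_d,X)\otimes D_d\to X\to X'\to D_X[1].\]
By Lemma~\ref{lem tree}(a), $X'$ is obtained from $X$ by moving every end at a new leg $d$ to $d+1$. So $X'$ lies in $\iota\calf(G)$. Since $\Hom^*(D_d,\iota-)=0$, it follows that $X'\cong\iota LX$. Hence $L$ maps $\widehat\calz$ to $\calg_0$, it sends $D_d$ to zero in the stable category, and it slides the endpoints of a 2-arc clockwise to the legs of $G$.

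An end at the marked point nearest to $\zb$ becomes a top index at $\zb$. An end at the second marked point, which exists if $\wt(\zb)=2$, becomes a socle index. Therefore
\begin{equation}\label{eq image}
L\calz=\{Y\in\calf(G)\mid H^s_\zb Y=0\text{ whenever }\wt(\zb)=1\}.
\end{equation}
For $X,Y\in\calz$, the triangle of $Y$ gives an exact sequence
\[\Hom(X,D_Y)\to\Hom(X,Y)\to\Hom(LX,LY)\to\Hom^1(X,D_Y)=0.\]
So $L$ is full on $\calz$, and it induces a fully faithful functor $\calc(\cals)\to\underline\calg_0/(K)$.

\emph{Step 3. The equivalence.}
Let $0\to X\to Y\to Z\to0$ be exact in $\widehat\calz$. Every map $K^+_\zb\to Z$ lifts to $Y$. As $L$ is full, $H^t_\zb LY\to H^t_\zb LZ$ is onto. By Lemma~\ref{lem exact}, the functor $\Phi L$ is exact on $\widehat\calz$. It takes projectives to projectives, so its values are syzygies. It therefore induces a triangle functor $\Psi\colon\calc(\cals)\to\scmp B$ \cite{Ha}. This functor is fully faithful by Step 2 and Theorem~\ref{thm reduction}(b).

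Let $M$ be a syzygy. It is finite-dimensional, so $M^\sharp$ restricts to an object of $\calf(G)$. By Theorem~\ref{thm reduction}(c) and \eqref{eq image}, $M^\sharp$ lies in $L\calz$, and $\Phi M^\sharp$ is stably isomorphic to $M$. So $\Psi$ is dense. By Theorem~\ref{thm MF}, $\Psi X_\zg\cong\Phi Y_\zg=\coker f_\zg$.

\emph{Step 4. The radical lines.}
Consider the triangle $(\rad P(i))^\sharp\to P(i)^\sharp\to S(i)^\sharp$. Its middle term lies in $\add K$. On $B$-modules, $H^t_\zb=\coker\zb$ is right exact, so the second map is a right $\add K$-approximation. The restriction of $S(i)$ to a face has one simple summand for each corner at $i$. Hence $S(i)^\sharp$ is the string of the fan at $i$, and its top indices are the incoming arrows. By Lemma~\ref{lem tree}(a), $(\rad P(i))^\sharp$ is obtained from this string, up to $\add K$, by moving the top ends to the next leg and reversing the orientation.

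An end at an outgoing arrow $\zb$ thus becomes a top end at $\zb$. It corresponds to the counterclockwise neighbor of $\zb$ among the marked points. An end at an incoming arrow $\zb$ becomes an end at $\zb+1$, of the same type as the end of $K_\zb$ there. This type is top if $\wt(\zb+1)=1$ and socle otherwise, and in both cases it corresponds to the clockwise neighbor of $\zb$. So we obtain $\rho(i)$, which proves (a).

\emph{Step 5. The remaining statements.}
Parts (b) and (c) are Proposition~\ref{prop arcs}(a) and (b). For (d) we argue as in \cite[Section 5.1]{SS2}. The module $M=M_\zg$ has no projective summand and $\Ext^1_B(M,P(i))=0$. So $\Hom_B(M,S(i))\cong\Ext^1_B(M,\rad P(i))$. The same formula for $\zO M$ and the 3-Calabi-Yau property give $\Hom_B(\zO M,S(i))\cong D\Ext^1_B(\rad P(i),M)$. Now use (a) and (c).

Finally, the Auslander-Reiten triangle starting at $M_\zg$ ends at $\zO^2M_\zg=M_{R^2\zg}$. Up to a scalar, its class is the only nonzero class annihilated by the radical of $\End M_\zg$. So (e) follows from Proposition~\ref{prop arcs}(c). \qed

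\medskip
For a single cycle of length $N$, the surface $\cals$ is a $2N$-gon, and $\scmp B$ is its category of 2-diagonals \cite[Appendix A]{SS2}. So for polygons, $\calc(\cals)$ is the category of Baur and Marsh \cite{BM} that is used in \cite{SS2}.

\begin{example}\label{ex all}
Take a connected ribbon graph without legs whose nodes have valence at least three. Subdivide each edge by three nodes, and give each new node one leg on either side. The result is dual to a dimer quiver $Q$. Every interior arrow lies in a square between two boundary arrows, so $Q$ is outer.

Suppose that the three squares of one edge separate $x$ from $y$ in $\widetilde Q$. Write the middle square as $\za\zb\za'\zb'$, with $\za$ facing $x$. The entrance of $x$ into this square is $s\za=t\zb'$, and the exit towards $y$ is $t\za'=s\zb'$. So $\mon{x,y}$ is a multiple of $p_{\zb'}$. Thus a nonzero path stays in a bounded part of $\widetilde Q$ and repeats no vertex, and $Q$ is Jacobi-finite. Together with polygons and Example~\ref{ex annulus}, this realizes every compact connected oriented surface with boundary.
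\end{example}

\section{Limits of the model}\label{sect limits}

\subsection{Proof of Theorem~\ref{thm sharp}}
One direction is Theorem~\ref{thm main}. For the other, let $i$ be an interior vertex. Then $\rho(i)$ is a closed walk, so an object $X$ with this underlying curve is a nonzero sum of bands. By Proposition~\ref{prop arcs}(a), $\zO^2X\cong X$. If $\calc(\cals)\simeq\scmp B$, then the 3-Calabi-Yau property gives $\Ext^1(X,X)\cong D\End X\ne0$. On the other hand, $\Ext^1_B(\rad P(i),\rad P(i))$ is a quotient of $\Hom_B(\rad P(i),S(i))$, and this is zero because there is no loop at $i$. So $X$ does not correspond to $\rad P(i)$. \qed

\subsection{Infinite-dimensional algebras}
By Lemma~\ref{lem closed}, the next statement extends the equivalence in Theorem~\ref{thm main}. The algebra $B$ is not completed.

\begin{prop}\label{prop infinite}
Let $Q$ be an outer dimer quiver without closed cycle paths. Then $\Psi$ is a triangle equivalence from $\calc(\cals)$ to the stable category of $B$-modules that have a complete resolution by finitely generated projectives.
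\end{prop}
\begin{proof}
In Steps 1 to 3 of Section~\ref{sect proof}, finite dimension was used only to identify the image. Let $X\to J$ be an inflation in $\widehat\calz$. Any map $LX\to B$ factors through $\add(\zL\oplus K)$, and so it extends to $LJ$ because $L$ is full. Hence $\Phi L$ takes complete resolutions to complete resolutions.

Conversely, let $M$ have a complete resolution. By Theorem~\ref{thm reduction}(c), it is a summand of $\Phi M^\sharp$. Being finitely presented, it is a summand of $\Phi X$ for a finitely generated submodule $X\subset M^\sharp$. It suffices to show that all $H_\za X$ are finite-dimensional. Indeed, Theorem~\ref{thm reduction} then shows that $M$ is stably isomorphic to $\Phi Y$ for a summand $Y$ of $X$ in $\calf(G)$, and that $Y$ satisfies the condition in \eqref{eq image}.

The module $X$ is a syzygy of a finitely presented $\zL$-module $N$. By Proposition~\ref{prop MV}, $N$ is a filtered colimit of cokernels of injective maps between finite sums of modules induced from finite-dimensional modules over cells. So $N$ is a summand of one such cokernel, and it is enough to treat an induced module. By \eqref{eq through}, its restrictions to the faces of $\widetilde Q$ are computed by repeatedly restricting to an arrow and inducing to the next face. A module induced from $\za$ to a face has $H=0$ except at $\za$ and its predecessor. So $H$ is supported on finitely many cycle paths of $\widetilde Q$, and these are finite by assumption.
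\end{proof}

\subsection{Proof of Theorem~\ref{thm tau}}
This proof is independent of the rest of the paper. Let $B$ be the dimer tree algebra of the quiver
\[\xymatrix@R14pt@C20pt{
&&c\ar[dr]&&\\
b\ar[d]&2\ar[l]\ar[ur]\ar[dr]&&3\ar[ll]\ar[dr]&d\ar[l]\\
1\ar[ur]\ar[dr]&&0\ar[ll]\ar[ur]\ar[dr]&&4\ar[ll]\ar[u]\\
&a\ar[ur]&&e\ar[ur]&
}\]
We write a path as its sequence of vertices. The relations are
\begin{gather*}
012=032,\quad 320=340,\quad 120=1a0,\quad 201=2b1,\\
203=2c3,\quad 403=4d3,\quad 034=0e4,
\end{gather*}
together with the vanishing of the paths $01a$, $a01$, $12b$, $b12$, $32c$, $c32$, $34d$, $d34$, $40e$ and $e40$. So $P(2)$ has the basis $2,20,2b,2c,201,203,20e,2034$, and $P(4)$ has the basis $4,40,4d,401,403,4012$.

Let $M$ be generated by $m$ at vertex 2 and $n$ at vertex 4, with the relations
\[m\cdot201=n\cdot401,\qquad n\cdot403=0.\]
The submodule of relations is spanned by these two elements and $n\cdot4012$. Thus $\dim M=11$, and
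\[f\colon P(1)\oplus P(3)\to P(2)\oplus P(4)\]
is a minimal projective presentation of $M$.

\emph{$M$ is a syzygy.} The socle of $M$ is $S(1)\oplus S(4)\oplus S(d)$, spanned by $m\cdot201$, $m\cdot2034$ and $n\cdot4d$. The assignments
\[(m,n)\mapsto(32,34),\qquad(m,n)\mapsto(12,\mathbf 0),\qquad(m,n)\mapsto(\mathbf 0,e4),\]
where $\mathbf 0$ is the zero element, respect the relations. They define maps from $M$ to $P(3)$, $P(1)$ and $P(e)$. These send the three socle elements, respectively, to the nonzero paths $3201$, $12034$ and $e4d$. The socle is multiplicity free, so $M$ embeds in $P(3)\oplus P(1)\oplus P(e)$.

\emph{$M$ is indecomposable and not $\tau$-rigid.} The spaces $M_1,M_2,M_3$ are one-dimensional, and $M_4$ has the basis $n,\ m\cdot2034$. The map $\Hom_B(f,M)$ is
\[M_2\oplus M_4\to M_1\oplus M_3,\qquad(x,y)\mapsto(x\cdot201-y\cdot401,\ y\cdot403).\]
Its second component is zero, so it has rank one. Its kernel $\End_BM$ is therefore spanned by the identity and the nilpotent map $m\mapsto\mathbf 0$, $n\mapsto m\cdot2034$. So $M$ is indecomposable. By \cite[Proposition 2.4]{AIR}, $\Hom_B(M,\tau M)=0$ holds if and only if $\Hom_B(f,M)$ is onto. The target has dimension two, so $M$ is not $\tau$-rigid. \qed

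\end{document}
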